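\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\essinf}{\mathop{\rm ess\,inf}\limits}
\newcommand{\esssup}{\mathop{\rm ess\,sup}\limits}
\newcommand{\mes}{\mathop{\rm mes}\nolimits}
\newcommand{\diver}{\mathop{\rm div}\nolimits}
\newcommand{\R}{{\mathbb R}}

\title[Exact blow-up conditions]{Exact blow-up conditions for quasilinear
second-order elliptic inequalities with a gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\Omega\subset\R^n$ is open and unbounded and that $A$ obeys only
the two-sided bounds of the $p$-Laplacian. We study non-negative solutions of
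$$
\diver A(x,Du)+b(x)|Du|^\alpha\ge q(x)g(u)\quad\mbox{in }\Omega
$$
that vanish on $\partial\Omega$. Here $0<\alpha\le p$, and $g$ is any continuous
function that is positive on $(0,\infty)$. For $p-1\le\alpha\le p$, Kon'kov found
sufficient conditions for all such solutions to be trivial. We replace his
conditions on $g$ by necessary and sufficient ones, cover all $0<\alpha\le p$,
and weaken his condition on $b$ and $q$. The results follow from an a priori
estimate by a one-dimensional solution. In particular, the classical
Keller--Osserman condition is the exact one for $\diver A(x,Du)\ge g(u)$, with no
monotonicity of $g$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\Omega\subset\R^n$, $n\ge2$, is open and unbounded, and that
$A:\Omega\times\R^n\to\R^n$ satisfies
$$
C_1|\zeta|^p\le\zeta A(x,\zeta),\qquad |A(x,\zeta)|\le C_2|\zeta|^{p-1}
$$
for almost every $x$ and every $\zeta$, where $p>1$ and $C_1,C_2>0$.

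We write $B_r^z$ for the open ball with center $z$ and radius $r$, and set
$B_r=B_r^0$, $\Omega_{r_1,r_2}=\{x\in\Omega:r_1<|x|<r_2\}$, $p'=p/(p-1)$, and
$\Delta_pu=\diver(|Du|^{p-2}Du)$. The subscript $loc$ means membership in the
corresponding space on every set $B_r\cap\Omega$.

The subject of this paper is the problem
\begin{gather}
\diver A(x,Du)+b(x)|Du|^\alpha\ge q(x)g(u)\quad\mbox{in }\Omega,\label{1.1}\\
u|_{\partial\Omega}=0.\label{1.2}
\end{gather}
Here $0<\alpha\le p$, the functions $b,q\in L_{\infty,loc}(\Omega)$ are
non-negative, and $g\in C([0,\infty))$ is positive on $(0,\infty)$. When
$\alpha<p-1$, we also require that $q$ be bounded away from zero on bounded
subsets of $\Omega$. Example~\ref{e2.3} explains this requirement and the bound
$\alpha\le p$.

A solution is a non-negative function
$u\in W^1_{p,loc}(\Omega)\cap L_{\infty,loc}(\Omega)$ such that $A(x,Du)$ is
measurable, \eqref{1.1} holds in the sense of distributions, and
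$\psi u\in\mathring W^1_p(\Omega)$ for all $\psi\in C_0^\infty(\R^n)$. The last
requirement is void if $\Omega=\R^n$. Solutions are extended by zero outside
$\Omega$. As usual, a blow-up condition is one under which every solution
vanishes almost everywhere.

Keller~\cite{Keller} and Osserman~\cite{Osserman} found the blow-up condition for
$\Delta u\ge g(u)$ with non-decreasing $g$. Gradient terms were treated by
comparison with radial functions in~\cite{FQS,FPR}, and non-monotone $g$ was
treated for the Laplacian in~\cite{DDGR}. Radial barriers are not available for
measurable coefficients. For linear operators with such coefficients, the
Keller--Osserman theorem was proved by Julin~\cite{Julin} and extended to
unbounded lower-order coefficients by Sirakov and Sobral~\cite{SS}. Both papers
assume that $g$ is non-decreasing.

The work closest to ours is that of Kon'kov~\cite{K15}, which builds on his
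results for $\alpha=p-1$ in~\cite{K10,K13}. Let $g_\theta(t)$ be the infimum of
$g$ over $(t/\theta,\theta t)$. Let $q_\sigma(r)$ and $b_\sigma(r)$ be the
essential infimum of $q$ and the essential supremum of $b$ over
$\Omega_{r/\sigma,\sigma r}$. Theorem~2.1 of~\cite{K15} states that, for
$p-1\le\alpha\le p$, all solutions are trivial if
\begin{equation}\label{1.3}
\int_1^\infty(g_\theta(t)t)^{-1/p}\,dt<\infty,\qquad
\int_1^\infty g_\theta^{-1/\alpha}(t)\,dt<\infty,
\end{equation}
and
\begin{equation}\label{1.4}
\int^\infty\min\bigl\{(rq_\sigma(r))^{1/(p-1)},
(q_\sigma(r)/b_\sigma(r))^{1/\alpha}\bigr\}\,dr=\infty
\end{equation}
for some $\theta,\sigma>1$. (The integrand $(rf_\sigma)^{1/(p-1)}$ used there
agrees with the one in~\eqref{1.4} up to a factor of $2^{1/(p-1)}$.)

Conditions~\eqref{1.3} are not necessary, because $g_\theta$ sees only the
smallest values of $g$. On the other hand, the theorem becomes false if
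$g_\theta$ is simply replaced by $g$ (Example~\ref{e2.2}). We determine exactly
the functions $g$ for which it holds, for every $0<\alpha\le p$. From~\cite{K15}
we borrow the truncation~\eqref{3.1}, the plan of following the maximum of $u$
over balls, and the scale-invariant quantity in~\eqref{3.3}. The main new
ingredient is an estimate for the integral of $g$ over the levels that a
solution crosses.

For a solution $u$, put
$$
M(r)=\esssup_{B_r}u.
$$
For $s>0$ and $\beta\ge0$, let $W=W_{s,\beta}$ be the non-negative solution of
$$
W'+\beta W^{\alpha/p}=g(t),\quad t>s,\qquad W(s)=0.
$$
It exists for all $t>s$, is unique and positive, and does not increase with
$\beta$. Define
$$
T_\beta(s,t)=\int_s^tW_{s,\beta}^{-1/p}(\tau)\,d\tau,\qquad
T(s,t)=T_0(s,t)=\int_s^t\Bigl(\int_s^\tau g\Bigr)^{-1/p}d\tau.
$$
The function $m$ inverse to $T_\beta(s,\cdot)$ satisfies $m'=W^{1/p}(m)$, and
therefore
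\begin{equation}\label{1.5}
p'\bigl((m')^{p-1}\bigr)'+\beta(m')^\alpha=g(m),\qquad m(0)=s,\quad m'(0)=0.
\end{equation}
Thus $T_\beta(s,t)$ is the time needed to climb from $s$ to $t$, starting at
rest. The classical Keller--Osserman condition reads $T(1,\infty)<\infty$.

By a \emph{system of shells} we mean sequences $r_k\to\infty$, $h_k$, $q_k>0$,
and $b_k\ge0$ with $0<h_k\le r_k$ and $r_k+h_k\le r_{k+1}$. The $k$-th shell is
$\Omega_{r_k,r_k+h_k}$. We put
$$
\omega_k=\min\bigl\{(h_k^pq_k)^{1/(p-1)},\ h_k(q_k/b_k)^{1/\alpha}\bigr\},
$$
where $q_k/0=\infty$.

\section{Main Results}

\begin{theorem}\label{t2.1}
Let $0<\alpha\le p$. Suppose that
\begin{equation}\label{2.1}
\sum_{k=1}^\infty T(t_k,t_{k+1})^{p'}<\infty
\quad\mbox{whenever } 0<t_1<t_2<\ldots,\ t_k\to\infty,
\end{equation}
and that
\begin{equation}\label{2.2}
\int_1^\infty g^{-1/\alpha}(t)\,dt<\infty.
\end{equation}
Suppose also that, for some system of shells, $q\ge q_k$ and $b\le b_k$ almost
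everywhere in the $k$-th shell, and
\begin{equation}\label{2.3}
\sum_{k=1}^\infty\omega_k=\infty.
\end{equation}
Then every solution of~\eqref{1.1}, \eqref{1.2} vanishes almost everywhere.
\end{theorem}

Each of the three conditions is necessary, already for the inequality
\begin{equation}\label{2.4}
\Delta_pu+b(x)|Du|^\alpha\ge q(x)g(u)\quad\mbox{in }\R^n.
\end{equation}

\begin{theorem}\label{t2.2}
{\rm(i)} If~\eqref{2.1} or~\eqref{2.2} fails, then there are $b$ and $q$ that
satisfy both~\eqref{1.4} and the hypothesis of Theorem~$\ref{t2.1}$, and for
which \eqref{2.4} has a positive solution.

{\rm(ii)} Let $n>p$, $g(0)=0$, and $r_k=h_k=2^k$. Suppose that $q\le Cq_k$ and
$b\ge b_k/C$ in the $k$-th shell, with $C$ independent of $k$. If~\eqref{2.3}
fails, then \eqref{2.4} has a bounded non-trivial solution.
\end{theorem}

\begin{corollary}\label{c2.1}
{\rm(i)} Conditions~\eqref{1.3} imply~\eqref{2.1} and~\eqref{2.2}, and
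\eqref{1.4} implies~\eqref{2.3} for a suitable system of shells. Hence
Theorem~$\ref{t2.1}$ contains \cite[Theorem~2.1]{K15}.

{\rm(ii)} If $p-1<\alpha\le p$ and $\liminf_{t\to\infty}g(t)>0$, then
\eqref{2.1} follows from~\eqref{2.2}. In this case \eqref{2.2} alone is the
exact condition on $g$.
\end{corollary}

The proofs are in Section~\ref{s3}. We first compare these statements with the
earlier ones.

\begin{example}\label{e2.1}
Let $g(t)=\min\{t,1\}+t^\lambda|\sin t|$ with $\lambda>0$. Then $g_\theta(t)=1$
for large $t$, so~\eqref{1.3} fails for every $\lambda$. For $p-1<\alpha\le p$,
Corollary~\ref{c2.1} shows that the exact condition is
$\lambda>\max\{\alpha,1\}$.

The condition on the coefficients is also strictly weaker than before. If
$q=\sin^2|x|$ and $b$ is bounded, then \eqref{1.4} fails, whereas~\eqref{2.3}
holds for the shells with $r_k=\pi k+1$ and $h_k=1$.
\end{example}

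\begin{example}\label{e2.2}
Let $p-1\le\alpha\le p$. Put
$$
g(t)=2^{kp}\bigl(|t-k|+e^{-2^k}\bigr)^{p-1}
\quad\mbox{for }|t-k|\le1/4,\quad k=1,2,\ldots,
$$
and extend $g$ continuously, as a constant on $[0,3/4]$ and as an affine function
on each remaining interval. The integrals of $g^{-1/p}$ and $g^{-1/\alpha}$ over
$(k,k+1)$ decay geometrically, so \eqref{1.3} holds with $g$ in place of
$g_\theta$. However,
$$
T(k,k+1)\ge2^{-k}\int_0^{1/4}\frac{d\tau}{\tau+e^{-2^k}}\ge1-2^{-k}\log4,
$$
so \eqref{2.1} fails. By Theorem~\ref{t2.2}, the statement obtained from
\cite[Theorem~2.1]{K15} by replacing $g_\theta$ with $g$ is false.
\end{example}

\begin{example}\label{e2.3}
Let $g(0)=0$, $b\equiv1$, and $\nu=(p-\alpha)/(p-1-\alpha)$. Consider the
standard profile $u=N(\delta^\nu-|x|^\nu)_+$. For $0<|x|<\delta$,
$$
\Delta_pu+|Du|^\alpha=\bigl((N\nu)^\alpha-c(N\nu)^{p-1}\bigr)|x|^{(\nu-1)\alpha},
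\qquad c=n+(\nu-1)\alpha,
$$
and the sphere $|x|=\delta$ contributes a non-negative measure to $\Delta_pu$.

If $\alpha>p$ and $n\ge p$, then $(1-\nu)\alpha<n$. Hence $|Du|^\alpha$ is
integrable and there is no mass at the origin. Taking $N$ large and then $\delta$
small, we get a non-trivial solution of~\eqref{2.4} with $q\equiv1$, whatever $g$
is. If $\alpha<p-1$ and $q=0$ in $B_\delta$, we get a non-trivial solution by
taking $N$ small.
\end{example}

All our blow-up conditions come from the following a priori estimate. It holds
for every $g$.

\begin{theorem}\label{t2.3}
Let $u$ be a solution of~\eqref{1.1}, \eqref{1.2}, and let $0<h\le r$ and
$M(r)>0$. Suppose that $q\ge q_0>0$ and $b\le b_0$ almost everywhere in
$\Omega_{r,r+h}$. Then, with $s=M(r)$ and $S=M(r+h)$,
\begin{equation}\label{2.5}
hq_0^{1/p}\le CT_\beta(s,S),\qquad \beta=Cb_0q_0^{\alpha/p-1},
\end{equation}
and
\begin{equation}\label{2.6}
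\min\bigl\{(h^pq_0)^{1/(p-1)},\,h(q_0/b_0)^{1/\alpha}\bigr\}
\le C\Bigl(T(s,S)^{p'}+\int_s^Sg^{-1/\alpha}\,dt\Bigr).
\end{equation}
The constant $C$ depends only on $n$, $p$, $\alpha$, $C_1$, and $C_2$.
\end{theorem}

Estimate~\eqref{2.5} loses only constants. The next theorem makes this precise:
for any $g$ and any bounds on separated shells, the existence question is
equivalent to a one-dimensional one.

\begin{theorem}\label{t2.4}
Fix a system of shells with $r_k+h_k<r_{k+1}$, and put
$\beta_k=b_kq_k^{\alpha/p-1}$. The following statements are equivalent.

{\rm(a)} Problem~\eqref{1.1}, \eqref{1.2} has a non-trivial solution for some
$\Omega$, $A$, $b$, $q$ such that $q\ge q_k/C$ and $b\le Cb_k$ in the $k$-th
shell for all large $k$, with $C$ independent of $k$.

{\rm(b)} Inequality~\eqref{2.4} has a positive solution for some $b$ and $q$ with
such bounds.

{\rm(c)} There are $\kappa\ge1$ and $0<t_1<t_2<\ldots$ such that
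$h_kq_k^{1/p}\le\kappa T_{\kappa\beta_k}(t_k,t_{k+1})$ for all large $k$.
\end{theorem}

For constant coefficients, and for coefficients that scale like them, less
than~\eqref{2.1} and~\eqref{2.2} is needed.

\begin{theorem}\label{t2.5}
Suppose that there are $c_1,c_2>0$ with the following property: for every large
$r$ there is a number $Q\ge c_1r^{-p}$ such that $q\ge Q$ and
$b\le c_2Q^{1-\alpha/p}$ almost everywhere in $\Omega_{r,2r}$. If
\begin{equation}\label{2.7}
T_\beta(1,\infty)<\infty\quad\mbox{for all }\beta\ge0,
\end{equation}
then every solution of~\eqref{1.1}, \eqref{1.2} vanishes almost everywhere. If
$\alpha\le p-1$ or $b\equiv0$, it is enough to assume that
\begin{equation}\label{2.8}
\int_1^\infty\Bigl(\int_1^tg\Bigr)^{-1/p}dt<\infty.
\end{equation}
Conversely, if $T_\beta(1,\infty)=\infty$ for some $\beta\ge0$, then the equation
$p'\Delta_pu+\beta|Du|^\alpha=g(u)$ has a positive solution in $\R^n$.
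\end{theorem}

\begin{example}\label{e2.4}
By Theorem~\ref{t2.5}, condition~\eqref{2.8} is necessary and sufficient for all
inequalities $\diver A(x,Du)\ge g(u)$ to have only trivial solutions. For the
function $g$ of Example~\ref{e2.1}, it means that $\lambda>p-1$.
\end{example}

\begin{remark}
Theorems~\ref{t2.2}(i), \ref{t2.4}, and~\ref{t2.5} are criteria for classes of
coefficients. We do not claim a criterion for every individual choice of $A$,
$b$, $q$, and $g$. We also do not treat the unbounded coefficients allowed
in~\cite{SS}.
\end{remark}

\section{Proof of Theorems~\ref{t2.1}--\ref{t2.5}}\label{s3}

Unless stated otherwise, $C$ denotes positive constants that depend only on $n$,
$p$, $\alpha$, $C_1$, and $C_2$. A measurable vector field $a$ is called a
\emph{flux} of a function $v$ if $C_1|Dv|^p\le aDv$ and $|a|\le C_2|Dv|^{p-1}$
almost everywhere. The zero-order terms in our inequalities are integrable, so
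bounded non-negative functions from $\mathring W^1_p$ with bounded support are
admissible test functions.

Let $u$ be a solution and let $a=A(x,Du)$, extended by zero. For $t>0$, put
$u_t=(u-t)_+$ and let $\chi_t$ be the characteristic function of $\{u>t\}$. Then
$\chi_ta$ is a flux of $u_t$. Test~\eqref{1.1} with
$\varphi\min\{u_t/\delta,1\}$, where $0\le\varphi\in C_0^\infty(\R^n)$. The term
containing $aDu$ has a favorable sign. Dropping it and letting $\delta\to0$, we
obtain, as in~\cite[Lemma~4.1]{K15},
\begin{equation}\label{3.1}
\diver(\chi_ta)+b|Du_t|^\alpha\ge\chi_tq\,g(u)\quad\mbox{in }\R^n.
\end{equation}

\begin{lemma}\label{l3.1}
Under the hypotheses of Theorem~$\ref{t2.3}$, the function $M$ is continuous and
strictly increasing on $[r,r+h]$.
\end{lemma}

Since $u_t=0$ in $B_r$ for $t\ge M(r)$, the hypotheses of Theorem~\ref{t2.3} put
us in the following situation.

\medskip\noindent
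{\bf(H)} \emph{We have $0<h\le r$, $q_0>0$, and $b_0\ge0$. The function
$u\in W^1_p(B_{r+h})$ is bounded and non-negative, and $a$ is a flux of $u$. The
function $M$ is continuous and strictly increasing on $[r,r+h]$, and $s=M(r)>0$.
For every $t\ge s$,}
\begin{equation}\label{3.2}
\diver(\chi_ta)+b_0|Du_t|^\alpha\ge q_0\chi_tg(u)\quad\mbox{in }B_{r+h}.
\end{equation}

\noindent
Put $S=M(r+h)$. Let $R:[s,S]\to[r,r+h]$ be the inverse of $M$, and set
$R(t)=r+h$ for $t>S$. Also put $\Gamma(t)=q_0\int_s^tg$ for $t\ge s$ and
$\Gamma(t)=0$ for $t<s$.

\begin{lemma}\label{l3.2}
There is $\varepsilon=\varepsilon(n,p,C_1,C_2)>0$ with the following property. If
{\rm(H)} holds, $t\ge s$, $d>0$, and
\begin{equation}\label{3.3}
b_0\,(R(t+d)-R(t))^{p-\alpha}d^{\,\alpha-p+1}\le\varepsilon,
\end{equation}
then
$$
R(t+d)-R(t+d/2)\le Cd\,(\Gamma(t+d/4)-\Gamma(t))^{-1/p}.
$$
For $\alpha=p$, condition~\eqref{3.3} means $b_0d\le\varepsilon$.
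\end{lemma}

\begin{lemma}\label{l3.3}
Let $\alpha<p$. There is $K=K(n,p,\alpha,C_1,C_2)>0$ with the following property.
If {\rm(H)} holds, $0<\ell\le t-s$, and
$$
m:=\Gamma(t)-\Gamma(t-\ell)\ge V(\ell):=(Kb_0\ell)^{p/(p-\alpha)},
$$
then $R(t+\ell)-R(t)\le C\ell m^{-1/p}$.
\end{lemma}

Lemmas~\ref{l3.1}--\ref{l3.3} are proved in Section~\ref{s4}. The next two lemmas
concern only the one-dimensional problem.

\begin{lemma}\label{l3.4}
For $0<s<t$ and $\beta>0$,
$$
T_\beta(s,t)\le CT(s,t)+C\beta^{1/\alpha}\int_s^tg^{-1/\alpha}.
$$
\end{lemma}

\begin{proof}
Let $W=W_{s,\beta}$, $\lambda>0$, and $\ell=\lambda^{1-\alpha/p}/(4\beta)$, so
that $\beta\ell(2\lambda)^{\alpha/p}\le\lambda/2$. Suppose that
$W(\tau)\le\lambda$. Since $W'\ge-\beta W^{\alpha/p}$, the function $W$ cannot
fall from $2\lambda$ to $\lambda$ within a length $\ell$. Hence
\begin{equation}\label{3.4}
W\le2\lambda\quad\mbox{on }J=[\max\{s,\tau-\ell\},\tau].
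\end{equation}
Integrating the equation for $W$ gives $\int_Jg\le2\lambda$. If $\tau-\ell\le s$,
this says that $\int_s^\tau g\le2\lambda$. Otherwise
$g\le4\lambda/\ell=16\beta\lambda^{\alpha/p}$ on at least half of
$[\tau-\ell,\tau]$. By Fubini's theorem, with all sets taken in $(s,t)$,
$$
\mes\{W\le\lambda\}\le\mes\Bigl\{\tau:\int_s^\tau g\le2\lambda\Bigr\}
+2\mes\{g\le16\beta\lambda^{\alpha/p}\}.
$$
Multiply by $\lambda^{-1-1/p}$ and integrate over $\lambda>0$.
\end{proof}

For $\beta=0$ and $p=2$, part (i) of the next lemma is the sharpened
Keller--Osserman condition of~\cite{DDGR}.

\begin{lemma}\label{l3.5}
{\rm(i)} If $T_\beta(1,\infty)<\infty$, then
$\liminf_{s\to\infty}T_\beta(s,\infty)=0$.

{\rm(ii)} If $\alpha\le p-1$, then \eqref{2.8} implies~\eqref{2.7}.
\end{lemma}

\begin{proof}
Let $W=W_{1,\beta}$.

(i) Since $W^{-1/p}$ is integrable, $W(t)\to\infty$. This follows
from~\eqref{3.4} if $\beta>0$ and from monotonicity if $\beta=0$. For
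$\lambda>0$, let $s_\lambda$ be the last point at which $W=\lambda$. The function
$W-W_{s_\lambda,\beta}$ is non-negative and, by the equation, non-increasing. So
$W_{s_\lambda,\beta}\ge W-\lambda>0$ on $(s_\lambda,\infty)$. For $w>N>0$ we have
$$
\frac1N\int_N^{\min\{2N,w\}}(w-\lambda)^{-1/p}\,d\lambda\le Cw^{-1/p}.
$$
Therefore
$$
\frac1N\int_N^{2N}T_\beta(s_\lambda,\infty)\,d\lambda
\le C\int_{s_N}^\infty W^{-1/p}\,dt\to0\quad\mbox{as }N\to\infty.
$$

(ii) Let $G(t)=\int_1^tg$. Since $G$ increases, \eqref{2.8} gives
$tG^{-1/p}(t)\to0$. From $W\le G$ we obtain
$W(t)\ge G(t)-\beta tG^{\alpha/p}(t)\ge G(t)/2$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t2.3}$]
We derive~\eqref{2.5} from (H). Suppose first that $\alpha<p$. Put
$\kappa=2^{2+p/(p-\alpha)}K$, $\beta=\kappa b_0q_0^{\alpha/p-1}$, and
$Y=q_0W_{s,\beta}$, with $Y=0$ to the left of $s$. Then
$$
Y'+\kappa b_0Y^{\alpha/p}=\Gamma'\quad\mbox{for }t>s.
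$$
For $t\in(s,S)$, let $\ell=\ell(t)$ be the largest number in $(0,t-s]$ such that
$m=m(t):=\Gamma(t)-\Gamma(t-\ell)\ge V(\ell)$. Since $V(\ell)=o(\ell)$ as
$\ell\to0$ and $\min_{[s,S]}g>0$, this number exists, and
$\ell(t)\ge\min\{t-s,\ell_*\}$ for some $\ell_*>0$ independent of $t$. We claim
that
\begin{equation}\label{3.5}
Y\le Cm\quad\mbox{on }[t-\ell,t].
\end{equation}

If $\ell=t-s$, this is clear from $Y\le\Gamma$. Otherwise the maximality of
$\ell$ gives $\Gamma(t)-\Gamma(t-d)\le V(d)$ for all $d>\ell$. We show that
$$
Y(t-d)\le2V(2d)\quad\mbox{for }d=2^j\ell,\ j\ge0,
$$
by downward induction on $j$. For large $j$ the left-hand side is zero. Assume
the bound for $2d$, and put $\nu=V(2d)$. The increment of $\Gamma$ on
$[t-2d,t-d]$ is at most $\nu$. If $Y\le\nu$ somewhere on this interval, then
$Y(t-d)\le2\nu$. If not, then
$$
Y(t-d)\le2V(4d)+\nu-\kappa b_0d\,\nu^{\alpha/p}
=\Bigl(2^{1+p/(p-\alpha)}+1-\frac\kappa{2K}\Bigr)\nu=\nu.
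$$
This completes the induction. Thus $Y\le2V(2\ell)+m\le Cm$ on $[t-\ell,t]$, which
is~\eqref{3.5}.

Take $\tau_0\in(s,S)$. As long as $\tau_i<S$, put $\ell_i=\ell(\tau_i)$,
$m_i=m(\tau_i)$, and $\tau_{i+1}=\tau_i+\ell_i$. The process stops after finitely
many steps, and Lemma~\ref{l3.3} gives
$$
r+h-R(\tau_0)\le C\sum_i\ell_im_i^{-1/p}.
$$
Fix $\lambda>0$ and consider the intervals $I_i=[\tau_i-\ell_i,\tau_i]$ with
$m_i\le\lambda$. By~\eqref{3.5}, they lie in
$E_\lambda=\{t\in[s,S]:Y(t)\le C\lambda\}$. By Vitali's selection, there is a
disjoint subfamily such that each of them meets a selected interval that is at
least as long. The corresponding intervals $[\tau_i,\tau_{i+1}]$ do not overlap,
and they are covered by the five-fold dilates of the selected intervals. Hence
$$
\sum_{m_i\le\lambda}\ell_i\le5\mes E_\lambda.
$$
Multiplying by $\lambda^{-1-1/p}$ and integrating, we obtain
$$
\sum_i\ell_im_i^{-1/p}\le C\int_s^SY^{-1/p}\,dt=Cq_0^{-1/p}T_\beta(s,S).
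$$
Letting $\tau_0\to s$ proves~\eqref{2.5} for $\alpha<p$.

For $\alpha=p$ we use the exponential substitution. Let $\Lambda=b_0/C_1$,
$\Psi(t)=\int_0^te^{\Lambda\tau/(p-1)}d\tau$, and $U=\Psi(u)$. Then
$e^{\Lambda u}a$ is a flux of $U$. Testing~\eqref{3.2} with
$\varphi e^{\Lambda u}$ gives
$$
\diver(\chi_te^{\Lambda u}a)\ge q_0\chi_te^{\Lambda u}g(u).
$$
So $U$ satisfies (H) with $b_0=0$, exponent $\alpha=p-1$, and the nonlinearity
$\tilde g$ defined by $\tilde g(\Psi(t))=e^{\Lambda t}g(t)$. By the case already
proved,
$$
hq_0^{1/p}\le C\int_s^Se^{\Lambda t/(p-1)}
\Bigl(\int_s^te^{p'\Lambda\tau}g(\tau)\,d\tau\Bigr)^{-1/p}dt
=CT_{p'\Lambda}(s,S).
$$
This is~\eqref{2.5}.

Finally, \eqref{2.5} and Lemma~\ref{l3.4} give
$$
h\le Cq_0^{-1/p}T(s,S)+C(b_0/q_0)^{1/\alpha}\int_s^Sg^{-1/\alpha}.
$$
One of the two terms on the right is at least $h/2$, and~\eqref{2.6} follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t2.1}$]
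If $u$ is non-trivial, then the numbers $t_k=M(r_k)$ are positive and strictly
increasing from some index on. Since $M(r_k+h_k)\le t_{k+1}$,
estimate~\eqref{2.6} gives
$$
\omega_k\le C\Bigl(T(t_k,t_{k+1})^{p'}+\int_{t_k}^{t_{k+1}}g^{-1/\alpha}\Bigr).
$$
If $t_k\to\infty$, the right-hand side is summable by~\eqref{2.1}
and~\eqref{2.2}. If the sequence is bounded, the right-hand side is summable
because
\begin{equation}\label{3.6}
T(s,t)\le p'(t-s)^{1/p'}\bigl(\inf\nolimits_{(s,t)}g\bigr)^{-1/p}.
\end{equation}
In both cases we contradict~\eqref{2.3}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t2.4}$]
Clearly (b) implies (a). Estimate~\eqref{2.5}, with $t_k=M(r_k)$ for large $k$,
shows that (a) implies (c).

Assume (c). After discarding finitely many shells, we may suppose that it holds
for all $k$. Let $m_k$ be the solution of~\eqref{1.5} with $s=t_k$ and
$\beta=\kappa\beta_k$, and let $\lambda_k=q_k^{1/p}/(3\kappa)$. Put
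$$
y(\rho)=m_k\bigl(\lambda_k(\rho-r_k+h_k)\bigr),\qquad r_k\le\rho\le r_k+h_k.
$$
The argument of $m_k$ lies in $[\lambda_kh_k,2\lambda_kh_k]$, and
$3\lambda_kh_k\le T_{\kappa\beta_k}(t_k,t_{k+1})$. So on this interval $y$ is of
class $C^2$, $y'>0$, and $t_k<y<t_{k+1}$. We can therefore extend $y$ to a
positive function in $C^2((0,\infty))$ with $y'>0$ that equals $c+\rho^{p'}$ near
zero, for some $c>0$.

Let $u(x)=y(|x|)$. Since $\Delta_pu\ge((y')^{p-1})'$, equation~\eqref{1.5} shows
that~\eqref{2.4} holds in the $k$-th shell with
$$
q=\frac{\lambda_k^p}{p'}=\frac{q_k}{p'(3\kappa)^p},\qquad
b=\frac{\kappa\beta_k\lambda_k^{p-\alpha}}{p'}
=\frac{\kappa b_k}{p'(3\kappa)^{p-\alpha}}.
$$
Near the origin $\Delta_pu$ is a positive constant, and there we take $b=0$ and a
small constant $q>0$. At all other points we take $q=1$ and
$b=(g(u)+|\Delta_pu|)|Du|^{-\alpha}$. The functions $b$, $q$, and $1/q$ are
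locally bounded, so (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t2.2}$]
(i) Let $r_k=h_k=3^k$. It suffices to choose $q_k$ and $b_k$ so that \eqref{2.3}
and statement (c) of Theorem~\ref{t2.4} hold. Indeed, the coefficients given by
(b) then satisfy the hypothesis of Theorem~\ref{t2.1}. They also
satisfy~\eqref{1.4} with $\sigma=5/4$, since the integral over
$(5r_k/4,8r_k/5)$ is at least a fixed multiple of $\omega_k$.

If~\eqref{2.1} fails for a sequence $t_k$, take $b_k=0$ and
$h_kq_k^{1/p}=T(t_k,t_{k+1})$. Then $\omega_k=T(t_k,t_{k+1})^{p'}$, as required.

If~\eqref{2.2} fails, choose $t_k$ with $\int_{t_k}^{t_{k+1}}g^{-1/\alpha}=1$. On
$[t_k,t_{k+1}]$ take a $C^1$ function $\tilde g$ with $3g/2\le\tilde g\le2g$. For
large $\beta$, the function $\overline W=(\tilde g/\beta)^{p/\alpha}$ satisfies
$\overline W'+\beta\overline W^{\alpha/p}\ge g$, so that
$W_{t_k,\beta}\le\overline W$. Hence there is $\beta_k\ge2$ with
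$T_{\beta_k}(t_k,t_{k+1})\ge(\beta_k/2)^{1/\alpha}$. Define $q_k$ and $b_k$ by
$h_kq_k^{1/p}=(\beta_k/2)^{1/\alpha}$ and $b_k=\beta_kq_k^{1-\alpha/p}$. Then (c)
holds and $\omega_k\ge2^{-1/\alpha}$.

(ii) Put $\nu_j=2^{j(n-p)}\omega_j^{p-1}$. Let $u(x)=y(|x|)$, where $y$ is
continuous, $y=0$ on $[0,2^{k_0}]$, and
$$
\rho^{n-1}(y')^{p-1}=N\Bigl(2^{-k}\rho\,\nu_k+2\sum_{k_0\le j<k}\nu_j\Bigr)
\quad\mbox{for }2^k<\rho<2^{k+1},\ k\ge k_0.
$$
This expression jumps upwards at the points $2^k$. In the $k$-th shell,
$$
\Delta_pu\ge C^{-1}N2^{-kp}\omega_k^{p-1},\qquad
|Du|\ge C^{-1}N^{1/(p-1)}2^{-k}\omega_k.
$$
The number $\omega_k$ equals one of the two terms in its definition. So, for a
large $N$ independent of $k_0$, we have
$\Delta_pu+b|Du|^\alpha\ge q\max_{[0,1]}g$ outside $B_{2^{k_0}}$. With
$\gamma=(n-p)/(2p-2)>0$,
$$
y(2^{k+1})-y(2^k)\le CN^{1/(p-1)}\sum_{j=k_0}^k2^{-\gamma(k-j)}\omega_j.
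$$
Since $\sum\omega_j<\infty$, we have $u\le1$ if $k_0$ is large. As $g(0)=0$, the
function $u$ then solves~\eqref{2.4}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{c2.1}$]
(i) Condition~\eqref{2.2} follows from $g_\theta\le g$. By definition,
$T(s,t)\le T(s,\tau)+T(\tau,t)$ for $s<\tau<t$. Split the intervals
$(t_k,t_{k+1})$ into their intersections with
$J_j=(\theta^jt_1,\theta^{j+1}t_1)$, $j\ge0$. Minkowski's inequality
and~\eqref{3.6} give
$$
\Bigl(\sum_kT(t_k,t_{k+1})^{p'}\Bigr)^{1/p'}
\le p'\sum_j(\mes J_j)^{1/p'}\bigl(\inf\nolimits_{J_j}g\bigr)^{-1/p}.
$$
Since $g_\theta\le\inf_{J_j}g$ on $J_j$, the last sum is at most a constant
multiple of $\int_{t_1}^\infty(g_\theta(t)t)^{-1/p}dt$. This proves~\eqref{2.1}.

Next, let $r_k=\min\{\sigma,2\}^k$ and $h_k=r_{k+1}-r_k$. Let $q_k$ and $b_k$ be
the essential infimum of $q$ and the essential supremum of $b$ in the $k$-th
shell. On $(r_k,r_{k+1})$ we have $q_\sigma\le q_k$ and $b_\sigma\ge b_k$. So the
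integral in~\eqref{1.4} over this interval is at most a fixed multiple of
$\omega_k$. Discarding the shells with $q_k=0$, we obtain~\eqref{2.3}.

(ii) Let $g\ge c>0$ on $[t_1,\infty)$. For $t_1\le s<t$, put
$I=\int_s^tg^{-1/\alpha}$. By H\"older's inequality,
$\int_s^{s+d}g\ge d^{1+\alpha}I^{-\alpha}$ for $d\le t-s$. Since $1+\alpha>p$,
$$
T(s,t)\le\int_0^I(c\tau)^{-1/p}d\tau
+I^{\alpha/p}\int_I^\infty\tau^{-(1+\alpha)/p}d\tau\le C(1+c^{-1/p})I^{1/p'}.
$$
Thus~\eqref{2.2} implies~\eqref{2.1}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t2.5}$]
Let $u$ be non-trivial. By~\eqref{2.5} with $h=r$, there are $c>0$ and
$\beta\ge0$ such that $T_\beta(M(r),M(2r))\ge c$ for all large $r$. If
$b\equiv0$, we may take $\beta=0$. By Lemma~\ref{l3.4} and~\eqref{3.6}, this is
impossible for bounded $M$. Since $M$ is continuous for large $r$, it takes all
large values. Therefore $T_\beta(s,\infty)\ge c$ for all large $s$, which
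contradicts Lemma~\ref{l3.5}.

If $T_\beta(1,\infty)=\infty$, then the solution $m$ of~\eqref{1.5} with $s=1$ is
defined on $[0,\infty)$, and $u(x)=m(|x_1|)$ is the required solution.
\end{proof}

\section{Proof of Lemmas~\ref{l3.1}--\ref{l3.3}}\label{s4}

We use the weak Harnack inequality of Trudinger~\cite[Theorem~1.2]{Tr} in the
following form. (It is stated there for cubes; the version for balls follows by
covering.)

\begin{lemma}\label{l4.1}
Let $0<\delta\le1$, $v\in W^1_p(B_{2\delta}^z)$, and $0\le v\le N$. Let $e$ be a
flux of $v$ such that
$$
\diver e\le\mu\bigl(|Dv|^p+|Dv|^{p-1}+v^{p-1}\bigr)\quad\mbox{in }B_{2\delta}^z.
$$
Then
$$
\delta^{-n}\int_{B_\delta^z}v^{p-1}\,dx
\le C\bigl(\essinf_{B_\delta^z}v\bigr)^{p-1},
$$
where $C$ depends only on $n$, $p$, $C_1$, $C_2$, $\mu$, and $N$.
\end{lemma}

\begin{proof}[Proof of Lemma~$\ref{l3.1}$]
For each $t>0$ there is $\mu$ such that
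\begin{equation}\label{4.1}
\diver(\chi_ta)+\mu(|Du_t|^p+|Du_t|^{p-1})\ge0\quad\mbox{in }B_{r+h}.
\end{equation}
For $\alpha\ge p-1$ this is immediate from~\eqref{3.1}. For $\alpha<p-1$, the
function $qg(u)$ is bounded away from zero on $\{u>t\}\cap B_{r+h}$, and we use
Young's inequality. So Lemma~\ref{l4.1} applies to $v=c-u_t$, with $e=-\chi_ta$,
for any constant $c$ such that $v\ge0$.

Left continuity of $M$ is clear from its definition. Suppose that
$t:=M(\rho)<t^+:=M(\rho+0)$ for some $\rho\in[r,r+h)$. By compactness, there is
$z$ with $|z|=\rho$ such that the essential supremum of $u$ over every ball
centered at $z$ is at least $t^+$. For small $\delta$, let
$v=M(\rho+2\delta)-t-u_t$ in $B_{2\delta}^z$. Then $v\ge t^+-t$ in
$B_\delta^z\cap B_\rho$, which is a fixed proportion of $B_\delta^z$. On the other
hand, $\essinf_{B_\delta^z}v\le M(\rho+2\delta)-t^+\to0$ as $\delta\to0$. This
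contradicts Lemma~\ref{l4.1}.

Now suppose that $M(\rho)=M(\rho')=2t$ with $r\le\rho<\rho'\le r+h$. The function
$v=t-u_t$ is non-negative in $B_{\rho'}$, and its essential infimum over $B_\rho$
is zero. By Lemma~\ref{l4.1} and connectedness, $u=2t$ almost everywhere in
$B_{\rho'}$. In particular, almost all of this ball lies in $\Omega$. Then
\eqref{3.1} gives $0\ge q_0g(2t)$, which is false.
\end{proof}

In the next lemma, the estimate depends on $f$ only through its integral. The
H\"older step in its proof is an integrated form of a familiar inequality on
level surfaces, which is also used in~\cite{Julin,SS}.

\begin{lemma}\label{l4.2}
There is $\eta=\eta(n,p,C_1,C_2)\in(0,1)$ with the following property. Let
$w\in W^1_p(B_4)$ and $0\le w\le1$. Let $e$ be a flux of $w$, let $f\ge0$ be
bounded and piecewise continuous on $[0,1]$, and let
\begin{equation}\label{4.2}
\diver e+\eta^p(1+|Dw|^p)\ge f(w)\quad\mbox{in }B_4.
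\end{equation}

{\rm(i)} If $\esssup_{B_1}w\ge1-\eta$, then $w\ge1/2$ on at least half of $B_1$.

{\rm(ii)} The function $H(\tau)=\int_0^\tau f$ satisfies
$\int_{B_2}|DH(w)|\le CH(1)^{1/p}$.
\end{lemma}

\begin{proof}
(i) The function $v=1+\eta-w$ satisfies $\eta\le v\le2$ and
$\diver(-e)\le|Dv|^p+v^{p-1}$. Its essential infimum over $B_1$ is at most
$2\eta$. By Lemma~\ref{l4.1}, the set $\{v>1/2\}\cap B_1$ has measure at most
$C\eta^{p-1}$. This proves (i) if $\eta$ is small.

(ii) We may assume that $\eta^p\le C_1/2$. Test~\eqref{4.2} with $\varphi^pw$,
where $\varphi\in C_0^\infty(B_4)$ is a cut-off function equal to one in $B_3$.
By Young's inequality, $\int_{B_3}|Dw|^p\le C$. Now let
$\psi\in C_0^\infty(B_3)$ be a cut-off function equal to one in $B_2$. Testing
with $\psi$ and with $\psi H(w)$ gives, respectively,
$$
\int_{B_2}f(w)\le C,\qquad\int_{B_2}f(w)|Dw|^p\le CH(1).
$$
By H\"older's inequality,
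$$
\int_{B_2}f(w)|Dw|\le\Bigl(\int_{B_2}f(w)\Bigr)^{1/p'}
\Bigl(\int_{B_2}f(w)|Dw|^p\Bigr)^{1/p}\le CH(1)^{1/p}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{l3.2}$]
We take $\varepsilon=(\eta/2)^p$. Put
$$
P=R(t+d)-R(t+d/2),\qquad m=\Gamma(t+d/4)-\Gamma(t).
$$
We may assume that $P>0$. Let $N$ be the least integer with $N\ge1/\eta$, and
divide $[t+d/2,t+d]$ into $N$ equal parts. One of them, $[t',t'']$, satisfies
$R(t'')-R(t')\ge P/N$. Put
$$
y=t''-t\in[d/2,d],\qquad\bar R=R(t''),\qquad L=\bar R-R(t).
$$
Then $0\le u_t\le y$ in $B_{\bar R}$ and $u_t=0$ in $B_{R(t)}$. Since $t'<S$, we
have $M(R(t'))=t'$. So there is $z$ with $R(t)\le|z|\le R(t')$ such that the
essential supremum of $u$ over every ball centered at $z$ is at least $t'$. Note
that $t'-t\ge(1-\eta)y$.

We join $z$ to $B_{R(t)}$ by a chain of growing balls. Let
$$
\delta_j=(9/8)^j(\bar R-|z|),\qquad z_j=(\bar R-\delta_j)\frac z{|z|},\qquad
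\rho_j=\delta_j/4,\qquad 0\le j\le J,
$$
where $J$ is the first index with $\delta_J\ge4L/3$. We have
$P/N\le\delta_0\le L$. Hence $\delta_J\le3L/2$, and this is less than $\bar R$
because $L\le h\le r\le R(t)$. It follows that $\rho_j\le L$ and
$$
B_{4\rho_j}^{z_j}\subset B_{\bar R},\qquad
B_{\rho_{j+1}}^{z_{j+1}}\subset B_{2\rho_j}^{z_j}\ \ (j<J),\qquad
B_{\rho_J}^{z_J}\subset B_{R(t)}.
$$

Fix $j$ and put $w(\xi)=u_t(z_j+\rho_j\xi)/y$ for $\xi\in B_4$. The field
$e(\xi)=(\rho_j/y)^{p-1}(\chi_ta)(z_j+\rho_j\xi)$ is a flux of $w$.
By~\eqref{3.2},
$$
\diver e+b_0\rho_j^{p-\alpha}y^{\alpha-p+1}|Dw|^\alpha\ge f(w),
$$
where $f(\tau)=q_0\rho_j^py^{1-p}g(t+y\tau)$ for $0<\tau<d/(4y)$ and $f(\tau)=0$
otherwise. By~\eqref{3.3}, the coefficient of $|Dw|^\alpha$ is at most
$2^p\varepsilon=\eta^p$. Since $|Dw|^\alpha\le1+|Dw|^p$,
inequality~\eqref{4.2} holds.

Define
$$
Z=\Gamma\bigl(t+\min\{u_t,d/4\}\bigr)-\Gamma(t),
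$$
and let $Z_j$ be the mean value of $Z$ over $B_{\rho_j}^{z_j}$. In the variable
$\xi$ we have $H(w)=(\rho_j/y)^pZ$, and $H(1)=(\rho_j/y)^pm$. The Poincar\'e
inequality in $B_2$ and Lemma~\ref{l4.2}(ii) give
$$
|Z_j-Z_{j+1}|\le C(y/\rho_j)^{p-1}m^{1/p},\qquad 0\le j<J.
$$
Where $w\ge1/2$ we have $u_t\ge d/4$, and so $Z=m$. Thus $Z_0\ge m/2$ by
Lemma~\ref{l4.2}(i), while $Z_J=0$. The radii $\rho_j$ grow geometrically, and
$\rho_0\ge P/(4N)$. Summing over $j$, we obtain
$$
m/2\le C(d/P)^{p-1}m^{1/p},
$$
that is, $P\le Cd\,m^{-1/p}$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{l3.3}$]
Put $\mu=m/(3\ell)$, and let $t_0$ be a minimum point of $\Gamma(\tau)-\mu\tau$ on
$[t-\ell,t+\ell]$. On $[t,t+\ell]$ this function exceeds its value at $t-\ell$ by
at least $m-2\mu\ell>0$, so $t_0<t$. With $X=t+\ell-t_0\le2\ell$, we have
$$
\Gamma(t_0+d)-\Gamma(t_0)\ge\mu d\quad\mbox{for }0<d\le X.
$$
Let
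$$
L(d)=R(t_0+d)-R(t_0),\qquad\Phi(d)=b_0L(d)^{p-\alpha}d^{\,\alpha-p+1}.
$$
Suppose that $\Phi\le\varepsilon$ on $(0,d]$, where $d\le X$. Apply
Lemma~\ref{l3.2} at the level $t_0$ with the lengths $2^{-j}d$, $j\ge0$, and add
the results. Since $R$ is continuous, this gives
\begin{equation}\label{4.3}
L(d)\le Cd^{1/p'}\mu^{-1/p}.
\end{equation}
Consequently,
\begin{equation}\label{4.4}
\Phi(d)\le Cb_0\mu^{(\alpha-p)/p}d^{\,\alpha/p}
\le Cb_0\ell\,m^{(\alpha-p)/p}\le C/K\le\varepsilon/2,
\end{equation}
provided that $K$ is large.

It remains to check that $\Phi(d)\le\varepsilon$ for small $d$. Let
$g_*=\min_{[s,S]}g$. By Young's inequality,
$b_0|\zeta|^\alpha\le q_0g_*/2+b_*|\zeta|^p$ for some $b_*$. So (H) also holds
with $p$, $b_*$, $q_0/2$ in place of $\alpha$, $b_0$, $q_0$. For these
parameters, \eqref{3.3} holds as soon as $b_*d\le\varepsilon$. The argument that
led to~\eqref{4.3} therefore gives $L(d)=O(d^{1/p'})$ as $d\to0$, and hence
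$\Phi(d)=O(d^{\,\alpha/p})$.

Since $\Phi$ is continuous on $(0,X]$, estimate~\eqref{4.4} now shows that
$\Phi\le\varepsilon$ on the whole of this interval. By~\eqref{4.3},
$$
R(t+\ell)-R(t)\le L(X)\le C\ell m^{-1/p}.\qedhere
$$
\end{proof}

\end{document}
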